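\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cV}{{\cal V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Rc}{R_{\rm crit}}
\newcommand{\Esp}{E_{\rm sp}}
\newcommand{\Er}{E_{\rm r}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\large\bf #1}\end{center}}

\begin{document}

\begin{center}
{\large\bf NOISY FEEDBACK CAN ATTAIN THE RELIABILITY FUNCTION \\
OF NOISELESS FEEDBACK AT ALL RATES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\normalsize
Fixed-length block coding is considered for an arbitrary discrete
memoryless channel with positive transition probabilities. The receiver
may send coded signals back over a second memoryless channel, which is
also noisy. It is proved that, under one explicit condition on this
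return link, the reliability function coincides at every rate with that
for noiseless instantaneous feedback. The main step is to show that a
feedback delay equal to a small fraction of the block length costs
arbitrarily little in rate and exponent.

Two further results describe rates just below the critical one. For the
binary symmetric channel, a coded link of any positive capacity attains
the sphere-packing exponent there; the same is shown for general channels
under a differentiability condition. An uncoded binary symmetric link,
however small its noise, gives no gain at all on an interval of such
rates.
\end{quotation}

\sect{\S\,1. Introduction and main results}

One of $M$ equiprobable messages is sent by $n$ uses of a discrete
memoryless channel $W$ with alphabets $\cX,\cY$ and capacity $C>0$.
Throughout, $W(y|x)>0$ for all $x,y$. Another discrete memoryless channel
$V$, the {\it link}, runs in the opposite direction and is used once per
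forward symbol. (To allow $\kappa$ uses per symbol, replace $V$ by
$V^{\kappa}$.) The link input at time $t$ is a function of the outputs
$y_1,\ldots,y_t$. The forward input $x_t$ is a function of the message
and of the link outputs before time $t$. Such feedback is called
{\it active}. It is {\it passive} if the link input is simply $y_t$.

Even perfect feedback leaves unchanged the capacity \cite{Sh} and the
error exponent above the critical rate \cite{Dob,Nak}. At lower rates it
can improve the exponent considerably, as was shown by Berlekamp
\cite{Ber}, Zigangirov \cite{Zig} and D'yachkov \cite{Dya}. Burnashev and
Yamamoto proved that some improvement survives noise. For the binary
symmetric channel ${\rm BSC}(p)$ with a passive link ${\rm BSC}(p_1)$
they obtained a gain when $p_1$ is below a threshold, first at zero rate
\cite{BY1} and then at all rates below the critical one \cite{BY2}. An
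example with active feedback is also given in \cite{BY1}. Gaussian
channels were studied in \cite{BY3,XK,KLW}, and variable-length codes in
\cite{DS}.

The methods of \cite{BY1,BY2} recover only a part of the gain. For
instance, at zero rate and $p\to1/2$ the method of \cite{BY1} adds at
most $14\%$ to the exponent, while perfect feedback adds $78\%$. This
leaves the basic question: is a part of the gain necessarily lost once
the link is noisy? We show that it is not.

There are two obstacles. First, no description of optimal feedback codes
is available for a general channel, so the argument has to work for an
arbitrary code. Second, such a code may react at once to every output,
whereas a noisy link becomes reliable only after a delay. Interleaving
$d$ shorter codes would hide a delay $d$, but it divides the exponent by
$d$. We therefore do not send the optimal code over the channel at all.
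Both terminals run it on {\it fictitious} outputs. These outputs and the
real inputs are chosen so that the real likelihoods never get much ahead
of the fictitious ones, and delayed information suffices for this. The
real receiver then copies the fictitious decision.

Denote by $P_d(M,n)$ the minimal average error probability with noiseless
feedback of delay $d$, i.e. when $x_t$ depends on the message and on
$y_1,\ldots,y_{t-d}$. Thus $P=P_1$ corresponds to perfect feedback and
$P_\infty$ to no feedback. Denote by $P_V(M,n)$ the same quantity for the
active link $V$. All these quantities are nondecreasing in $M$ (delete
the worst message). Randomization does not reduce them, since its best
outcome can be fixed. In particular, $P\le P_V$, because a transmitter
with perfect feedback can simulate the link. For $R>0$ put
$$
F(R)=\sup\Big\{\limsup_{n\to\infty}\frac1n\ln\frac1{P(M_n,n)}:\
\liminf_{n\to\infty}\frac{\ln M_n}{n}\ge R\Big\},
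$$
and define $F_V(R)$ and $E(R)$ in the same way from $P_V$ and $P_\infty$.

We need the constants
$$
c=\max_{x,y}\ln\frac1{W(y|x)}\,,\quad
\Lambda=\max_{x,x',y}\ln\frac{W(y|x)}{W(y|x')}\,,\quad
E_2=-\min_{x,x'}\ln\sum_y\sqrt{W(y|x)W(y|x')}\,,
$$
and Gallager's functions \cite{Gal}
$$
\begin{gathered}
E_0(\rho,Q)=-\ln\sum_y\Big[\sum_xQ(x)W(y|x)^{1/(1+\rho)}\Big]^{1+\rho},
\qquad E_0(\rho)=\max_QE_0(\rho,Q),\\
\Er(R)=\max_{0\le\rho\le1}[E_0(\rho)-\rho R],\qquad
\Esp(R)=\sup_{\rho\ge0}\,[E_0(\rho)-\rho R].
\end{gathered}
$$
Note that $c\ge\ln|\cY|\ge\ln2$ and $E_2\le c$. The critical rate $\Rc$
is the least rate at which the last supremum is attained with $\rho\le1$.
We write $\Er(R,V)$ for the random coding exponent of the link. Our main
result is

\medskip

{T h e o r e m \,1}. {\it If
\begin{equation}\label{cond}
\Er(\ln|\cY|,V)\ge\Lambda,
\end{equation}
then
$$
F_V(R)=F(R)\qquad\mbox{for all }R>0.
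$$
More precisely, for every $\ve>0$, all $n\ge n_0(\ve,W)$ and all $M$,}
\begin{equation}\label{main}
P_V(M,n)\le e^{\ve n}P\big(\lceil Me^{\ve n}\rceil,n\big).
\end{equation}

\medskip

The link is fixed here: its noise does not tend to zero. Moreover, any
link of positive capacity satisfies (\ref{cond}) if it is used a large
enough constant number of times per forward symbol. Theorem 1 rests on a
statement about noiseless feedback.

\medskip

{T h e o r e m \,2}. {\it For every $\ve>0$ there are $\delta>0$ and
$n_0$, depending only on $\ve$ and $W$, such that for all $n\ge n_0$,
$1\le d\le\delta n$ and all $M$,}
$$
P_d(M,n)\le e^{\ve n}P\big(\lceil Me^{\ve n}\rceil,n\big).
$$

\medskip

In particular, it is enough to deliver the feedback at about $1/\delta$
fixed moments. It was stated without proof in \cite{BY1}, for the BSC at
zero rate, that many ``switching moments'' should give the full noiseless
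performance. Theorem 2 establishes the noiseless-link form of this for
all channels considered here and all rates. Earlier, Palaiyanur and Sahai
\cite{PS} gave an upper bound on the exponent with delayed feedback. The
number of feedback rounds was studied for adversarial errors in
\cite{BEKSZ}.

\medskip

{E x a m p l e \,1}. Let $W={\rm BSC}(p)$, $0<p<1/2$, $q=1-p$, and put
$R_0(p)=E_0(1)=\ln[2/(1+2\sqrt{pq})]$. For $\kappa$ uses of
${\rm BSC}(p_1)$ per forward symbol, condition (\ref{cond}) holds as soon
as
$$
\kappa R_0(p_1)\ge\ln(2q/p).
$$
For $p=0.1$ one may take $\kappa=6$ if $p_1=0.01$, and $\kappa=13$ if
$p_1=0.1$.

\medskip

{C o r o l l a r y}. {\it Let $W={\rm BSC}(p)$, with an active link
${\rm BSC}(p_1)$.}

1) {\it If the link is used twice per forward symbol, then for all
sufficiently small $p_1>0$ we have $F_V(R)=F(R)$ at every rate.}

2) {\it If it is used once, then $F_V(R)\to F(R)$ as $p_1\to0$, uniformly
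in $R$.}

\medskip

Near the critical rate no condition like (\ref{cond}) is needed.

\medskip

{T h e o r e m \,3}. {\it Let $V$ have positive capacity. Take any
$\tau\in(0,1)$ with $\Er(\tau E_2,V)>\tau\Lambda$ (every small $\tau$
qualifies), and put
$$
\rho_1=1+\frac{\tau\,[E_2-E_0(1)]}{3c}\,.
$$
Then $\rho_1>1$ and
\begin{equation}\label{weak}
F_V(R)\ge\max_{0\le\rho\le\rho_1}[E_0(\rho)-\rho R].
\end{equation}
Hence $F_V(R)=F(R)=\Esp(R)$ at every $0<R<C$ for which the supremum
defining $\Esp(R)$ is attained at some $\rho\le\rho_1$.}

\medskip

The last assertion uses the sphere-packing bound with feedback,
$F(R)\le\Esp(R)$, $0<R<C$ \cite[Theorem 1]{Nak}. If $\rho$ is a
maximizer, then $-\rho$ is a subgradient of the convex function $\Esp$.
Therefore, whenever $\Esp$ is differentiable at $\Rc$, Theorem 3
determines $F_V$ on an interval extending strictly below $\Rc$.

\medskip

{E x a m p l e \,2}. For ${\rm BSC}(p)$ with an active link
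${\rm BSC}(p_1)$, used once per symbol, and {\it any} $p_1<1/2$, we get
$F_V(R)=\Esp(R)$ for $E_0'(\rho_1)\le R<C$, where
$E_0'(\rho_1)<E_0'(1)=\Rc$. Also, by (\ref{weak}),
$F(R)\ge F_V(R)>R_0(p)-R$ for all $R<\Rc$.

\medskip

Passive feedback behaves differently. Let $F(R,p,p_1)$ be the reliability
function of ${\rm BSC}(p)$ with the passive link ${\rm BSC}(p_1)$. We use
the following known result for the BSC without feedback (\cite{Bur}; see
also \cite[\S\,1]{BY2}, and \cite{BM} for $p\ge0.046$). For every
$0<p<1/2$ there is an explicit rate $R_2=R_2(p)\in(0,\Rc)$ such that
\begin{equation}\label{known}
E(R)=R_0(p)-R,\qquad R_2<R\le\Rc.
\end{equation}

\medskip

{T h e o r e m \,4}. {\it Let $0<p_1\le1/2$. If
$\Rc-2p_1(\Rc-R_2)<R\le\Rc$, then}
$$
F(R,p,p_1)=E(R)=R_0(p)-R.
$$

\medskip

So the noise threshold in \cite{BY2} is a property of the problem and not
only of the method. For $R_2<R<\Rc$, passive feedback helps when $p_1$ is
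small \cite[Corollary 1]{BY2}, and it is useless when
$p_1>(\Rc-R)/[2(\Rc-R_2)]$. By Example 2, coding in the same link removes
the threshold.

\medskip

{\it Remark} 1. Some condition on $V$ is necessary in Theorem 1. With
probability $(2p_1)^n$ a link ${\rm BSC}(p_1)$ delivers pure noise
throughout (see \S\,5). Hence $F_V(R)\le E(R)-\ln(2p_1)$, which for the
BSC is less than $F(R)$ if $R_2<R<\Rc$ and $p_1$ is near $1/2$. We do not
claim that (\ref{cond}) is the weakest condition. In particular, we do
not decide whether part 2) of the Corollary holds with equality for small
$p_1$. Nor does Theorem 1 give a formula for $F(R)$.

{\it Remark} 2. Positivity of $W$ cannot simply be dropped. For the
pentagon channel and $\ln\sqrt5<R<\ln(5/2)$ we have $F(R)=\infty$
\cite{Sh} and $E(R)<\infty$ \cite{Lov}. Then $F_V(R)<\infty$ for every
$V$ with positive entries, since such a link outputs a fixed word with
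probability at least $(\min V)^n$, whatever its input.

\medskip

Theorem 2 is proved in \S\,2, and Theorem 1 with its Corollary in \S\,3.
Theorems 3 and 4 are proved in \S\,4 and \S\,5. Two elementary lemmas are
proved in the Appendix.

\sect{\S\,2. Channel with delayed feedback. Proof of Theorem 2}

Following a fictitious copy of an optimal process is the idea of
``control with a guide'' of Krasovskii and Subbotin \cite{KS}. The
weights below are those of Blackwell's approachability strategy
\cite{Bl}, in the form of \cite{HM}, interleaved as in \cite{WO} to allow
for delay. Two things have to be added: the guide must be coupled to the
real channel with no loss in the exponent, and exponentially many
messages must be reduced to a bounded number of objects.

{\bf Constants.} Fix $0<\ve\le1/5$ and put
$$
\begin{gathered}
A=\frac{4(3c+1)}{\ve^2}\,,\qquad
N=\Big\lceil\frac{(A+1)|\cX|^2}{\ve}\Big\rceil,\qquad
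\sigma=\frac{\ve}{\ln N}\,,\qquad \gamma=\frac{\ve}{A+4}\,,\\
B=\lfloor c/\gamma\rfloor+1,\qquad
C_*=\ln N+\frac{c+2}{\sigma}+1,\qquad S=\lceil AC_*^2/\ve\rceil.
\end{gathered}
$$
Let $\cQ$ be the set of distributions on $\cX$ whose values are multiples
of $1/N$. Fix an integer $L>\gamma^{-1}\ln(|\cY||\cQ|)$ and put
$J=(LB)^S$. These constants depend only on $\ve$ and $W$.

Assume first that $n=S\Delta$, where $\Delta$ is a large integer, and that
\begin{equation}\label{dsmall}
4c\sqrt{Jd(\Delta+d)}\le\ve\Delta.
\end{equation}
Put $M'=\lceil Me^{\ve n}\rceil$. Fix an optimal code of length $n$ for
$M'$ messages with perfect feedback, and call it the {\it guide}. Its
messages, inputs and outputs are marked by primes. Thus $x'_t(m')$ is a
function of $m'$ and $y'_1,\ldots,y'_{t-1}$. We construct a code with
delay $d$ and length $n+Sd$ for $M$ messages.

For $\rho>0$ and a distribution $Q$ on $\cX$ put
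$$
\varphi_\rho(Q,y)=\rho\ln\sum_xQ(x)W(y|x)^{1/\rho}\in[-c,0].
$$
If $Q$ is the point mass at $x$, this is $\ln W(y|x)$. Given $Q$, round
all its values except a largest one down to multiples of $1/N$, and add
the remainder to that largest value. The result $\hat Q\in\cQ$ satisfies
$\hat Q\le(1+|\cX|^2/N)Q$, and hence
\begin{equation}\label{round}
\varphi_\rho(\hat Q,y)\le\varphi_\rho(Q,y)+\ve,\qquad 0<\rho\le A+1.
\end{equation}
Let $\cV=\{-c\Delta+i\gamma\Delta:\ 0\le i<B\}$. The $B$ {\it bins}
$[v,v+\gamma\Delta)$, $v\in\cV$, cover $[-c\Delta,0]$.

\medskip

{L e m m a \,1}. {\it Let $\Delta\ge\Delta_0(\ve,W)$. For every finite
set $G$ there are letters $x_t(m,Q)$ in the support of $Q$, for $m\in G$,
$Q\in\cQ$, $1\le t\le\Delta$, with the following property. For all
$Q_1,\ldots,Q_\Delta\in\cQ$, all $y_1,\ldots,y_\Delta$ and all $v\in\cV$,
$$
\Big|\Big\{m\in G:\sum_t\ln W\big(y_t|x_t(m,Q_t)\big)\ge v\Big\}\Big|
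\le\max\big\{L,\;e^{\gamma\Delta}\pi_v|G|\big\},
$$
where $\pi_v={\bf P}\{\sum_t\ln W(y_t|X_t)\ge v\}$ for independent
$X_t$ with distributions $Q_t$.}

\medskip

{L e m m a \,2}. {\it Let $f_1,\ldots,f_\Delta$ be vectors with at most
$J$ coordinates, each in $[-4c,4c]$. Let $\Gamma_t$ be the sum of
$f_{t'}$ over $t'<t$, $t'\equiv t\pmod d$. If
$\langle(\Gamma_t)_+,f_t\rangle\le0$ for all $t$, then every coordinate
of $\sum_tf_t$ is at most $4c\sqrt{Jd(\Delta+d)}$.}

\medskip

We fix in advance an array as in Lemma 1 for every set $G$ of messages.
All ties and arbitrary choices below are settled by fixed rules.

{\bf Scores and cells.} The transmission consists of $S$ stages of
$\Delta$ working symbols. Each stage is followed by $d$ idle symbols,
whose outputs are ignored. Thus a whole stage is known to the transmitter
when the next one begins. The index $t$ counts working symbols only.

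For each $t$ we shall define distributions $a_t,b_t$ on $\cY$, determined
by the past, with
\begin{equation}\label{ab}
e^{-c}/|\cY|\le a_t(y),\,b_t(y)\le e^{c}/|\cY|.
\end{equation}
The fictitious output $y'_t$ of the guide is drawn from $b_t$, using
fresh randomness common to both terminals. Let $x_t(m)$ be the letter
sent at time $t$ if the message is $m$. The {\it scores} of real and
guide messages are the sums, over the elapsed time,
$$
\xi(m)=\sum_t\ln\frac{W(y_t|x_t(m))}{a_t(y_t)}\,,\qquad
\xi'(m')=\sum_t\ln\frac{W(y'_t|x'_t(m'))}{b_t(y'_t)}\,.
$$
By (\ref{ab}), always $\xi(m)-\xi'(m')\ge-3cn$.

After $j$ stages the real messages will be partitioned into at most
$(LB)^j$ nonempty {\it cells}. Each cell $G$ carries a nonempty set $G'$
of guide messages, its {\it partner}, and a real number $r$. A cell is
either a {\it single} or a {\it group}. We maintain three properties.

(i) For a single, $|G|=|G'|=1$ and $r=0$. Different singles have
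different partners.

(ii) For a group, $|G|\le e^{r-\ve n}|G'|$.

(iii) For every cell,
\begin{equation}\label{inv}
D:=\max_{m\in G}\xi(m)-\min_{m'\in G'}\xi'(m')+\frac{Ar_+^2}{n}
\le5\ve j\Delta.
\end{equation}
Apart from (i), partners may overlap. Initially there is one group,
containing all real messages. Its partner is the set of all guide
messages, and $r=0$. So (i)--(iii) hold for $j=0$.

Since $5\ve j\Delta\le n$, inequality (\ref{inv}) gives
$Ar_+^2\le(3c+1)n^2$, that is,
\begin{equation}\label{rsmall}
r\le\ve n/2.
\end{equation}
For the coming stage assign to each cell the parameter
$$
\rho=\sigma+2Ar_+/n\in[\sigma,A+1].
$$

{\bf Transmission during a stage.} We index the cells by $\alpha$ and
write $\varphi_\alpha$ for $\varphi_{\rho_\alpha}$. Sums and products
over time now refer to the current stage. Give each $m'\in G'_\alpha$ the
weight $\prod_{t'<t}W(y'_{t'}|x'_{t'}(m'))^{1/\rho_\alpha}$. Let
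$Q'_{\alpha,t}$ be the distribution of the letter $x'_t(m')$ when $m'$ is
drawn from $G'_\alpha$ in proportion to these weights.

Let $\lambda_t=(\lambda_{\alpha,t})$ be a probability vector, specified
below. For a family ${\bf Q}=(Q_\alpha)$ of input distributions put
$$
Z_t({\bf Q})=\sum_y\exp\Big\{\sum_\alpha\lambda_{\alpha,t}
\varphi_\alpha(Q_\alpha,y)\Big\}.
$$
Call ${\bf Q}$ admissible if $Q_\alpha\in\cQ$ for groups and $Q_\alpha$
is a point mass for singles. Let ${\bf Q}_t=(Q_{\alpha,t})$ minimize
$Z_t$ over admissible families. For a single, $Q'_{\alpha,t}$ is already
a point mass. Therefore (\ref{round}) gives
\begin{equation}\label{Z}
Z_t({\bf Q}_t)\le e^{\ve}Z_t({\bf Q}'_t),\qquad
{\bf Q}'_t=(Q'_{\alpha,t}).
\end{equation}
A message $m$ in cell $\alpha$ sends the letter $x_t(m,Q_{\alpha,t})$
from the array for $G_\alpha$. Define
$$
a_t(y)=\frac{\exp\sum_\alpha\lambda_{\alpha,t}
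\varphi_\alpha(Q_{\alpha,t},y)}{Z_t({\bf Q}_t)}\,,\qquad
b_t(y)=\frac{\exp\sum_\alpha\lambda_{\alpha,t}
\varphi_\alpha(Q'_{\alpha,t},y)}{Z_t({\bf Q}'_t)}\,.
$$
These distributions satisfy (\ref{ab}). Put
$$
g_{\alpha,t}=\big[\varphi_\alpha(Q_{\alpha,t},y_t)-\ln a_t(y_t)\big]
-\big[\varphi_\alpha(Q'_{\alpha,t},y'_t)-\ln b_t(y'_t)\big].
$$
Then $|g_{\alpha,t}|\le3c$. The point of the definitions is that,
{\it whatever} $y_t$ and $y'_t$ are,
\begin{equation}\label{key}
\sum_\alpha\lambda_{\alpha,t}\,g_{\alpha,t}
=\ln Z_t({\bf Q}_t)-\ln Z_t({\bf Q}'_t)\le\ve.
\end{equation}
Now let $f_{\alpha,t}=g_{\alpha,t}-\ve$, and define $\Gamma_t$ as in
Lemma 2. Take $\lambda_t$ proportional to $(\Gamma_t)_+$, or uniform if
$(\Gamma_t)_+=0$. By (\ref{key}), Lemma 2 and (\ref{dsmall}), for every
cell and all real and fictitious outputs,
\begin{equation}\label{track}
\sum_tg_{\alpha,t}\le2\ve\Delta.
\end{equation}

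The scheme respects the delay. Indeed, by induction, $y'_t$ and
$g_{\alpha,t}$ are functions of $y_1,\ldots,y_t$ and the common
randomness. The letter sent at time $t$ depends only on the message, the
cells and $\lambda_t$. The cells are determined by the earlier stages,
and $\lambda_t$ by the values $g_{\alpha,t'}$ with $t'\le t-d$.

{\bf Updating the cells.} A single keeps its partner. Its value $D$
changes by exactly $\sum_tg_{\alpha,t}\le2\ve\Delta$.

Consider a group $(G,G',r)$, and omit its index $\alpha$. Put
$$
\begin{gathered}
\zeta(m)=\sum_t\ln W(y_t|x_t(m)),\qquad H=\sum_t\varphi_\rho(Q_t,y_t),\\
\zeta'(m')=\sum_t\ln W(y'_t|x'_t(m')),\qquad
H'=\sum_t\varphi_\rho(Q'_t,y'_t).
\end{gathered}
$$
The number $\exp\{\varphi_\rho(Q'_t,y'_t)/\rho\}$ is the ratio of the
total weights of $G'$ after and before time $t$. Hence
$$
e^{H'/\rho}=\frac1{|G'|}\sum_{m'\in G'}e^{\zeta'(m')/\rho}.
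$$
Split $G'$ according to the bin of $\zeta'(m')$. Some bin
$[v',v'+\gamma\Delta)$ contributes at least $1/B$ of this sum. Let
$\tilde G'$ be the corresponding part of $G'$, and
$\pi'=|\tilde G'|/|G'|$. For $\Delta$ so large that
$(A+1)\ln B\le\gamma\Delta$, we get
\begin{equation}\label{guide}
v'+\rho\ln\pi'\ge H'-2\gamma\Delta,\qquad
\ln\pi'\ge-(c+2)\Delta/\sigma.
\end{equation}
The second inequality follows from the first, as $v'\le0$ and
$H'\ge-c\Delta$. By (ii), (\ref{rsmall}) and the choice of $S$,
\begin{equation}\label{large}
|\tilde G'|\ge e^{-C_*\Delta}e^{\ve n-r}\ge e^{\ve n/4}>J.
\end{equation}

Next split $G$ into the sets
$G_v=\{m\in G:v\le\zeta(m)<v+\gamma\Delta\}$, and consider a nonempty
$G_v$. Let $\pi_v$ be as in Lemma 1, for the $Q_t$ and $y_t$ that
actually occurred. Then
\begin{equation}\label{real}
v+\rho\ln\pi_v\le H,\qquad \ln\pi_v\ge-\Delta\ln N.
\end{equation}
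The first inequality is Chernoff's bound. The second holds because the
word sent by any member of $G_v$ has probability at least $N^{-\Delta}$
under $\prod_tQ_t$. Put
$$
k=\ln\pi_v-\ln\pi',\qquad \tilde r=r+k+\gamma\Delta.
$$
By (\ref{guide}) and (\ref{real}), $|\tilde r-r|\le C_*\Delta$ and
$-\sigma k\le\ve\Delta$.

We compare the value (\ref{inv}) for $(G_v,\tilde G',\tilde r)$ after the
stage with that for $(G,G',r)$ before it. By (\ref{guide}) and
(\ref{real}), the difference of scores grows by at most
$$
v+\gamma\Delta-v'-\sum_t\ln a_t(y_t)+\sum_t\ln b_t(y'_t)
\le\sum_tg_t-\rho k+3\gamma\Delta.
$$
Since $(r+u)_+^2\le r_+^2+2r_+u+u^2$, the last term of (\ref{inv}) grows
by at most
$$
(\rho-\sigma)(k+\gamma\Delta)+AC_*^2\Delta/S
\le(\rho-\sigma)k+(A+1)\gamma\Delta+\ve\Delta.
$$
The terms $\rho k$ cancel; this is the reason for our choice of $\rho$.
By (\ref{track}), the total growth of $D$ is at most
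\begin{equation}\label{growth}
2\ve\Delta-\sigma k+(A+4)\gamma\Delta+\ve\Delta\le5\ve\Delta.
\end{equation}
Two cases are possible.

C a s e \,1. If $|G_v|>L$, then $G_v$ becomes a group with partner
$\tilde G'$ and number $\tilde r$. Property (ii) follows from Lemma 1:
$$
|G_v|\le e^{\gamma\Delta}\pi_v|G|
\le e^{\gamma\Delta}\pi_v\,e^{r-\ve n}|\tilde G'|/\pi'
=e^{\tilde r-\ve n}|\tilde G'|.
$$

C a s e \,2. If $|G_v|\le L$, then each member of $G_v$ becomes a single.
Its partner is an element of $\tilde G'$ not used by any other single. By
(\ref{large}) such an element exists, because there are never more than
$J$ cells. Passing to subsets and setting $r=0$ cannot increase $D$.

Each cell produces at most $LB$ new ones. Together with (\ref{growth}),
this proves (i)--(iii) for $j+1$.

{\bf Decoding.} After $S$ stages the receiver finds the guide's decision
$\hat m'$ from $y'_1,\ldots,y'_n$. If $\hat m'$ is the partner of a
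single, the message of that single is the decision $\hat m$. Otherwise
$\hat m$ is arbitrary.

By (iii), $\xi(m)\le\xi'(m')+5\ve n$ whenever $m\in G$, $m'\in G'$. A
single other than $\{\hat m\}$ has a partner different from $\hat m'$.
For a group, (ii) and (\ref{rsmall}) give $|G|\le|G'|-1$. Thus in every
cell $G\setminus\{\hat m\}$ can be mapped injectively into
$G'\setminus\{\hat m'\}$, and so
\begin{equation}\label{compare}
\sum_{m\ne\hat m}e^{\xi(m)}\le Je^{5\ve n}\sum_{m'\ne\hat m'}e^{\xi'(m')}.
\end{equation}
For the whole sequences ${\bf y},{\bf y}'$ put
$\mu({\bf y},{\bf y}')=\prod_{t=1}^na_t(y_t)b_t(y'_t)$. If $m$ is sent,
the pair $({\bf y},{\bf y}')$ has probability $\mu e^{\xi(m)}$. On the
other hand, summing successively over $y_n,y_{n-1},\ldots,y_1$, we get
$$
\sum_{\bf y}\mu e^{\xi'(m')}
=\sum_{\bf y}\prod_{t=1}^na_t(y_t)W(y'_t|x'_t(m'))
=\prod_{t=1}^nW(y'_t|x'_t(m')).
$$
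This is the probability of ${\bf y}'$ when the guide sends $m'$ over the
true channel. Multiply (\ref{compare}) by $\mu$ and sum over
${\bf y},{\bf y}'$. The error probability $P_{\rm e}$ of our scheme then
satisfies $MP_{\rm e}\le Je^{5\ve n}M'P(M',n)$. Fixing the common
randomness, we obtain
\begin{equation}\label{almost}
P_d(M,n+Sd)\le2Je^{6\ve n}P(M',n).
\end{equation}

It remains to adjust the length. For $n_1\le n$ and any $M$,
\begin{equation}\label{short}
P(M,n_1)\le e^{c(n-n_1)}P(M,n),
\end{equation}
since the last $n-n_1$ outputs equal a fixed word with probability at
least $e^{-c(n-n_1)}$, whatever is sent. Given a large $n$ and
$d\le\delta n$, let $n_1$ be the largest multiple of $S$ with
$n_1+Sd\le n$. If $\delta=\delta(\ve,W)$ is small enough, then
(\ref{dsmall}) holds for $\Delta=n_1/S$, and $2Je^{c(n-n_1)}\le e^{\ve n}$.
Now (\ref{almost}) for $n_1$, (\ref{short}) and monotonicity in $M$ give
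$$
P_d(M,n)\le e^{7\ve n}P\big(\lceil Me^{7\ve n}\rceil,n\big).
$$
Since $\ve$ is arbitrarily small, Theorem 2 is proved. $\qquad\Box$

\sect{\S\,3. Channel with noisy feedback. Proof of Theorem 1}

We protect the link by a tree code, so that old mistakes are eventually
corrected. This device comes from \cite{Sch,SM}, and it was applied to a
noisy feedback link in \cite{DS}.

Take $\delta$ from Theorem 2 and put $\ell=\lfloor\delta n/2\rfloor$.
Divide the time into $K=\lceil n/\ell\rceil$ blocks of length $\ell$ (the
last may be shorter). The number $K$ is bounded as $n\to\infty$. Take an
optimal code with delay $2\ell$. Its inputs in block $k+2$ depend only on
the message and on the output blocks $y^{(1)},\ldots,y^{(k)}$.

{\bf Transmission and decoding.} To each sequence
$(y^{(1)},\ldots,y^{(k)})$, $k\le K-2$, attach an independent random word
of $\ell$ link inputs. Its letters are independent, with a distribution
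attaining $\Er(\ln|\cY|,V)$. The receiver sends this word during block
$k+1$. At the end of that block the transmitter estimates the whole
sequence $(y^{(1)},\ldots,y^{(k)})$ by maximum likelihood. In block $k+2$
it uses this estimate as if it were correct. The receiver applies the
decoder of the delayed code without change.

Fix the complete output ${\bf y}$. It determines the link input
${\bf u}({\bf y})$. By the chain rule, the probability of ${\bf y}$ and
of the link output ${\bf z}$, given $m$, equals
$V^n({\bf z}|{\bf u}({\bf y}))\,W^n({\bf y}|{\bf x}(m,{\bf z}))$, where
${\bf x}(m,{\bf z})$ is the word sent. Let ${\cal B}$ be the set of those
$k$ for which the $k$th estimate is wrong. Only the blocks $k+2$,
$k\in{\cal B}$, of ${\bf x}(m,{\bf z})$ can differ from those of the
delayed code. Each changed letter multiplies the likelihood by at most
$e^\Lambda$. Hence
\begin{equation}\label{dom}
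{\bf P}_{\rm noisy}({\bf y}|m)\le{\bf P}_{\rm delayed}({\bf y}|m)\;
{\bf E}\,e^{\Lambda\ell|{\cal B}|},
\end{equation}
where ${\bf z}$ in the expectation is the output of $V^n$ for the
{\it fixed} input ${\bf u}({\bf y})$. We also average over the tree code.

For an interval $I=\{j,\ldots,k\}$ let ${\cal A}_I$ be the following
event: some sequence of $k$ blocks, which first differs from ${\bf y}$ in
block $j$, is at least as likely as the true one on the link words of
depths $j,\ldots,k$. There are at most $|\cY|^{\ell|I|}$ such sequences,
and their words at these depths are independent of the true words. The
random coding bound \cite[Theorem 5.6.2]{Gal}, which uses only this
pairwise independence, and condition (\ref{cond}) give
\begin{equation}\label{interval}
{\bf P}({\cal A}_I)\le e^{-\ell|I|\Er(\ln|\cY|,V)}\le e^{-\Lambda\ell|I|}.
\end{equation}
Events ${\cal A}_I$ for disjoint intervals are independent, since they
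involve different depths of the tree and different uses of the link.

If $k\in{\cal B}$, then ${\cal A}_{\{j,\ldots,k\}}$ occurs for some
$j\le k$. Take such an interval for the largest $k\in{\cal B}$, then one
for the largest element of ${\cal B}$ below $j$, and so on. This covers
${\cal B}$ by disjoint intervals whose events all occur. There are at
most $3^K$ families ${\cal I}$ of disjoint intervals, so by
(\ref{interval})
$$
{\bf E}\,e^{\Lambda\ell|{\cal B}|}\le\sum_{\cal I}\prod_{I\in{\cal I}}
{\bf P}({\cal A}_I)\,e^{\Lambda\ell|I|}\le3^K.
$$
Summing (\ref{dom}) over the error events and fixing the best tree code,
we get
$$
P_V(M,n)\le3^KP_{2\ell}(M,n).
$$
Theorem 2, applied with $\ve/2$, now gives (\ref{main}).

Finally, let $M'_n$ be any sequence with $\liminf n^{-1}\ln M'_n\ge R$.
Choose $\ve_n\to0$ so slowly that (\ref{main}) holds with $\ve_n$ for all
large $n$, and put $M_n=\lfloor M'_ne^{-\ve_nn}\rfloor$. Then
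$\liminf n^{-1}\ln M_n\ge R$ and $P_V(M_n,n)\le e^{\ve_nn}P(M'_n,n)$.
Thus $F_V(R)\ge F(R)$. The opposite inequality follows from $P\le P_V$.
$\qquad\Box$

\medskip

{P r o o f \,o f \,C o r o l l a r y}. Let $h$ be the binary entropy in
nats. Fix $0<\eta\le1$ and $0<\nu<1/2$ with
$(1+\eta)[\ln2-h(\nu)]>\ln2$. Use link words of length
$\ell_1=\lceil(1+\eta)\ell\rceil$, namely $\sum_{i\le k}y^{(i)}G_{ik}$
modulo 2, where $G_{ik}$ are independent uniform binary
$\ell\times\ell_1$ matrices. If two sequences first differ in block $j$,
the difference of their words at depths $I=\{j,\ldots,k\}$ is uniformly
distributed. It has weight at most $\nu\ell_1|I|$ with probability at
most $e^{-\ell_1|I|[\ln2-h(\nu)]}$. For each $I$ there are at most
$2^{\ell|I|}$ differences to consider. So, for large $\ell$, the matrices
can be fixed so that all these weights exceed $\nu\ell_1|I|$.

For such a code ${\cal A}_I$ requires at least $\nu\ell_1|I|/2$ link
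errors at the depths $I$. This has probability at most
$(2p_1^{\nu/2})^{\ell_1|I|}$. Thus
${\bf P}({\cal A}_I)\le e^{-\Lambda\ell|I|}$ whenever
$2p_1^{\nu/2}\le p/q$, and the proof above applies. Taking $\eta=1$ gives
part 1). For part 2), pad each forward block with $\ell_1-\ell$ idle
symbols. This wastes at most $\eta n+O(1)$ of the $n$ channel uses. By
(\ref{short}), $F_V(R)\ge F(R)-c\eta$ for all $R$, and $\eta$ is
arbitrary. $\qquad\Box$

\sect{\S\,4. Channel with a weak link. Proof of Theorem 3}

Here we use random coding, interrupted by short confirmation signals in
the spirit of Yamamoto and Itoh \cite{YI}. The receiver names its
favourite message by a short random label, as in \cite{DS}.

Let $x^+,x^-$ be letters attaining $E_2$; note that $E_2>0$, since $C>0$.
For every $Q$,
$$
e^{-E_0(1,Q)}=\sum_{x,x'}Q(x)Q(x')\sum_y\sqrt{W(y|x)W(y|x')}
\ge e^{-E_2}+\frac{1-e^{-E_2}}{|\cX|}\,.
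$$
Hence $E_0(1)<E_2$ and $1<\rho_1\le4/3$. For $\rho\le1$ the bound
(\ref{weak}) holds without feedback. So fix $1<\rho\le\rho_1$ and a
distribution $Q$ attaining $E_0(\rho)$, and put
$$
s=\frac1{1+\rho}\,,\quad\beta=\rho-1,\quad\ell=\lfloor\sqrt n\rfloor,\quad
K=\lfloor n/\ell\rfloor,\quad\ell'=\lfloor\tau\ell\rfloor,\quad
N=\lceil e^{\ell'E_2}\rceil.
$$
We may assume that $M\ge3$ and $n$ is large.

{\bf Transmission.} There are $K$ blocks of length $\ell$. For each block
and each message choose independently a word with distribution $Q^\ell$
and a uniform label in $\{1,\ldots,N\}$. During block $k-1$ the receiver
sends over the link an {\it instruction} in $\{0,1,\ldots,N\}$ for block
$k$. Under instruction $0$ the transmitter sends its word. Under an
instruction $i\ge1$ it replaces the last $\ell'$ letters of its word by
$x^+$ if its label is $i$, and by $x^-$ otherwise. For block 1 the
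instruction is $0$ by convention.

By the choice of $\tau$, instructions can be coded with maximal error
probability at most $e^{-\Lambda\ell'}$. A wrong instruction changes at
most $\ell'$ letters. For fixed ${\bf y}$ the errors in different blocks
are independent. As in (\ref{dom}), the probability of each ${\bf y}$ is
therefore at most $2^K$ times its probability in the {\it ideal} system,
where instructions arrive correctly. From now on we consider the ideal
system, with maximum likelihood decoding.

Let $w_m$ be the likelihood of message $m$ after some number of blocks,
and $u_m=w_m^s$. Let $e_2$ and $e_3$ be the second and third elementary
symmetric polynomials in $u_1,\ldots,u_M$. For block $k\ge2$, let $i$ be
a most likely message after block $k-2$. Let $e_2^*$ be the part of $e_2$
formed by the pairs that do not contain this $i$. If
\begin{equation}\label{rule}
e_2^*\le e^{-3c\ell}e_2\qquad\mbox{after block }k-2,
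\end{equation}
the instruction is the label of $i$ in block $k$. Otherwise it is $0$.
For $k=1$ we read ``after block $k-2$'' as the initial state, where
(\ref{rule}) fails.

{\bf Error probability.} Put
$$
\Phi=e_2^{(1+\rho)/2},\qquad
\Psi=e_2^{1-\beta}e_3^{\beta}=\Phi\cdot\big(e_3/e_2^{3/2}\big)^\beta,
\qquad T=9e^{6c\ell},\qquad\Theta=\Phi+T\Psi.
$$
In one block each $u_m$ is multiplied by a number in $[e^{-c\ell/2},1]$.
Hence $e_2^*/e_2$ changes by a factor of at most $e^{c\ell}$, and
$e_3/e_2^{3/2}$ by a factor of at most $e^{3c\ell/2}$, in either
direction.

Fix everything up to the end of block $k-1$. A tilde marks values after
block $k$. Let ${\bf S}$ denote summation over the output of block $k$
together with averaging over the words and labels of that block. We claim
that
\begin{equation}\label{contract}
{\bf S}\tilde\Theta\le8e^{-\ell E_0(\rho)}\Theta.
\end{equation}

C a s e \,1. Suppose (\ref{rule}) fails. Consider the state after block
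$k-2$, and let $U=\sum u_m$. If $j,l\ne i$, then $u_j,u_l\le u_i$, so
$U-u_j-u_l\ge U/3$. Therefore
$$
3e_3=\sum_{j<l}u_ju_l(U-u_j-u_l)\ge e_2^*U/3\ge e^{-3c\ell}e_2^{3/2}/3.
$$
After block $k$ we then have $\tilde e_3/\tilde e_2^{3/2}\ge1/T$, which
gives $\tilde\Theta\le2T\tilde\Psi$.

For a fixed output of block $k$ put
$\omega=\prod_t\sum_xQ(x)W(y_t|x)^s$. The words are independent, so
${\bf E}\tilde e_2=\omega^2e_2$ and ${\bf E}\tilde e_3=\omega^3e_3$. By
H\"older's inequality,
${\bf E}\tilde\Psi\le\omega^{2+\beta}\Psi=\omega^{1+\rho}\Psi$. Summing
over the output gives ${\bf S}\tilde\Psi\le e^{-\ell E_0(\rho)}\Psi$, and
(\ref{contract}) follows.

C a s e \,2. Suppose (\ref{rule}) holds. Then
$\tilde e_2^*\le e^{-c\ell}\tilde e_2\le\tilde e_2/2$. Writing $W_m$ for
the likelihood of $m$ on block $k$, we get
$\tilde e_2\le2\sum_{j\ne i}u_iu_j(W_iW_j)^s$. Let $\theta_j$, $j\ne i$,
be the probabilities proportional to $u_j$. Since
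$1\le(1+\rho)/2\le2$ and $\sum_{j\ne i}u_iu_j\le e_2$, Jensen's inequality
gives
$$
\tilde\Phi\le4\Phi\sum_{j\ne i}\theta_j\sqrt{W_iW_j}\,.
$$
The labels of $i$ and $j$ coincide with probability
$1/N\le e^{-\ell'E_2}$. Otherwise $i$ ends the block with $x^+$ and $j$
with $x^-$. Hence
$$
{\bf S}\sqrt{W_iW_j}\le2\exp\{-(\ell-\ell')E_0(1,Q)-\ell'E_2\}.
$$
Also $\tilde\Psi/\tilde\Phi\le e^{3\beta c\ell/2}\,\Psi/\Phi$. So
${\bf S}\tilde\Theta\le8e^{-X}\Theta$, where
$$
X=(\ell-\ell')E_0(1,Q)+\ell'E_2-3\beta c\ell/2.
$$
The derivative of $E_0(\rho,Q)$ in $\rho$ is at most the mutual
information \cite[Theorem 5.6.3]{Gal}, and hence at most $c$. Thus
$E_0(\rho)-\beta c\le E_0(1,Q)\le E_0(1)$. By the definition of $\rho_1$,
$$
X\ge\ell E_0(\rho)+\ell'[E_2-E_0(1)]-\tfrac52\beta c\ell
\ge\ell E_0(\rho)+\big(\ell'-\tfrac56\tau\ell\big)[E_2-E_0(1)]
\ge\ell E_0(\rho).
$$
This proves (\ref{contract}).

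Initially $\Theta\le(1+T)M^{1+\rho}$. At the end, for the most likely
message $\hat m$,
$$
\sum_{m\ne\hat m}w_m\le\sum_{m\ne\hat m}\sqrt{w_{\hat m}w_m}
=\sum_{m\ne\hat m}(u_{\hat m}u_m)^{(1+\rho)/2}\le\Phi\le\Theta.
$$
Sum over all outputs, apply (\ref{contract}) $K$ times, and restore the
factor $2^K$. We get
$$
P_V(M,n)\le16^K(1+T)M^\rho e^{-K\ell E_0(\rho)}
=M^\rho e^{-nE_0(\rho)+O(\sqrt n)},
$$
which proves (\ref{weak}). $\qquad\Box$

\sect{\S\,5. Channel with passive feedback. Proof of Theorem 4}

Only the upper bound needs proof. We adapt the straight-line argument of
Shannon, Gallager and Berlekamp \cite{SGB}, letting the link noise choose
the two parts of the block.

Put $\theta=2p_1$; for $\theta=1$ the claim is (\ref{known}), so let
$\theta<1$. The link can be described as follows: each symbol is replaced
by a fair coin toss with probability $\theta$, and is passed unchanged
otherwise. Let $n_2=\theta n+O(1)$ be the most probable number of
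replacements, and $n_1=n-n_2$. Exactly $n_2$ replacements occur with
probability at least $1/(n+1)$. Condition on any set of $n_2$ replaced
positions and on the coin values, and reveal them to the receiver. Let
${\bf y}_2$ be the output at these positions and ${\bf y}_1$ the rest.
Now all inputs are causal functions of the message and ${\bf y}_1$ only.

Put $p_*=\sqrt p/(\sqrt p+\sqrt q)$ and $k=\lfloor p_*n_1\rfloor$. Recall
that $\Rc=\ln2-h(p_*)$, and that
$$
\binom{n_1}{k}p^kq^{n_1-k}=e^{-n_1\Esp(\Rc)+o(n)}
=e^{-n_1[R_0(p)-\Rc]+o(n)}.
$$
Let ${\cal L}({\bf y}_1)$ be the set of messages whose inputs differ from
${\bf y}_1$ in exactly $k$ of these $n_1$ positions. By causality, for
each message the map from ${\bf y}_1$ to the error pattern is a
bijection. Hence
$$
\sum_{{\bf y}_1}|{\cal L}({\bf y}_1)|=M\binom{n_1}{k}.
$$
The average list size is $\bar L=M\binom{n_1}{k}2^{-n_1}$. Lists of size
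at least $\bar L/2$ account for at least half of the last sum.

Fix ${\bf y}_1$. For $m\in{\cal L}({\bf y}_1)$ the probability of
$({\bf y}_1,{\bf y}_2)$ is
$p^kq^{n_1-k}W^{n_2}({\bf y}_2|{\bf x}_2(m,{\bf y}_1))$, where the word
${\bf x}_2(m,{\bf y}_1)$ does not depend on ${\bf y}_2$. These words form
a code of length $n_2$ without feedback. So the messages of the list
contribute at least
$p^kq^{n_1-k}|{\cal L}|\,P_\infty(|{\cal L}|,n_2)$ to the sum of the
conditional error probabilities. By monotonicity of $P_\infty$, every
passive scheme satisfies
$$
P_{\rm e}\ge\frac1{2(n+1)}\binom{n_1}{k}p^kq^{n_1-k}\,
P_\infty\big(\lceil\bar L/2\rceil,n_2\big).
$$
If $\ln M\ge Rn-o(n)$, then $\ln\bar L\ge R'n_2-o(n)$, where
$R=(1-\theta)\Rc+\theta R'$. The assumption of the theorem means exactly
that $R_2<R'\le\Rc$. Therefore (\ref{known}) gives
$$
F(R,p,p_1)\le(1-\theta)[R_0(p)-\Rc]+\theta[R_0(p)-R']=R_0(p)-R.
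\qquad\Box
$$

\bigskip

\hfill{\large\sl APPENDIX}

\medskip

{P r o o f \,o f \,L e m m a \,1}. Draw all letters $x_t(m,Q)$
independently, each with its distribution $Q$. For fixed $(Q_t)$, $(y_t)$
and $v$, the number of messages in question is binomial with mean
$\pi_v|G|$. Let $k$ be the least integer exceeding
$\max\{L,e^{\gamma\Delta}\pi_v|G|\}$. If $\gamma\Delta\ge1$, this number
reaches $k$ with probability at most
$$
\frac{(\pi_v|G|)^k}{k!}\le\Big(\frac{e\pi_v|G|}{k}\Big)^k
\le e^{-(\gamma\Delta-1)L}.
$$
There are $B(|\cY||\cQ|)^\Delta$ choices of $(Q_t),(y_t),v$, and
$\gamma L>\ln(|\cY||\cQ|)$. So the total probability of failure is less
than 1 for all large $\Delta$, whatever $G$ is. $\qquad\Box$

\medskip

{P r o o f \,o f \,L e m m a \,2}. In the Euclidean norm,
$$
\|(\Gamma_t+f_t)_+\|^2\le\|(\Gamma_t)_++f_t\|^2
\le\|(\Gamma_t)_+\|^2+16c^2J.
$$
A residue class modulo $d$ contains at most $(\Delta+d)/d$ instants.
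Hence every coordinate of the sum of $f_t$ over one class is at most
$4c\sqrt{J(\Delta+d)/d}$. Adding the $d$ classes gives the claim.
$\qquad\Box$

\bigskip

\renewcommand{\refname}{\centerline{\normalfont\large REFERENCES}}
\end{document}
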